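\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,latexsym,amssymb}

\def\m{{\mathfrak m}}
\def\q{{\mathfrak q}}
\def\a{{\mathfrak a}}
\def\cc{{\mathfrak c}}
\def\OO{{\mathcal O}}
\def\Wr{{\rm Wr}}
\def\Spec{{\rm Spec}\,}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\baselineskip=16pt

\title[A formula for the integral closure of an ideal]
{\Large\bf A formula for the integral closure of an ideal and the
cost of normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 13B22; Secondary 13A30, 13H15, 13P99.}

\begin{abstract}
In characteristic zero we give a closed formula for the integral
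closure of an ideal in a reduced affine algebra. It uses only ideal
operations in the given ring and the minors of a Wronskian matrix.
In every characteristic we bound the degrees of the generators of the
normalized Rees algebra of a zero--dimensional ideal. In regular local
rings their worst--case growth turns out to be exponential in a power
of the multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a Noetherian ring $R$. Its {\it integral
closure} $\overline I$ consists of the roots in $R$ of those monic
polynomials whose $i$--th coefficient lies in $I^i$. The usual way to
compute $\overline I$ is to construct the {\it normalization}
\[
\overline{R[It]}=R\oplus\overline I\,t\oplus\overline{I^2}\,t^2\oplus\cdots
\]
through a chain of ring extensions, as in \cite{V,dJ}, and to discard
everything but one graded component.

Polini, Ulrich and Vasconcelos \cite{PUV} raised two issues about this
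procedure. The first is the absence of a {\it direct} method, one that
produces $\overline I$ without leaving $R$. The second is the cost of
normalization. For an $\m$--primary ideal in an analytically unramified
Cohen--Macaulay local ring of dimension $d$, they showed that the
normalized Hilbert coefficient $\overline e_1(I)$ bounds the length of
every chain of graded $S_2$ algebras between $R[It]$ and
$\overline{R[It]}$. They also proved that
\begin{equation}\label{puv}
\overline e_1(I)\le b(I)\,e_0(I),\qquad\text{and}\qquad
\overline e_1(I)\le \frac{d-1}{2}\,e_0(I)\ \text{ if $R$ is regular},
\end{equation}
where $e_0(I)$ is the multiplicity and $b(I)$ the Brian\c{c}on--Skoda
number. These results count the steps but do not measure the output.
For that purpose a sequel written with Villarreal \cite{PUVV} uses the
{\it normalization index} $s(I)$ and the {\it generation index}
$s_0(I)$. They are the least integers $s\geq0$ and $s_0\ge1$ with
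\[
\overline{I^{n+1}}=I\,\overline{I^n}\ \text{ for } n\ge s,\qquad
\overline{R[It]}=R[\overline I\,t,\ldots,\overline{I^{s_0}}\,t^{s_0}].
\]
That paper asks which invariants of $I$ govern these indices, and notes
that the answer is unknown even for regular rings.

\smallskip

We address both issues. Our formula is easiest to state for an
$\m$--primary ideal $I$ of $R=k[x_1,\ldots,x_d]$, where $k$ has
characteristic zero. Let $\a$ be generated by general elements
$a_1,\ldots,a_{d-1}$ of $I$, and consider the derivation
\[
\partial f=\det\frac{\partial(a_1,\ldots,a_{d-1},f)}{\partial(x_1,\ldots,x_d)}.
\]
Choose $N>\frac{d-1}{2}e_0(I)$, and let $W$ be the ideal of maximal
minors of the matrix $(\partial^ix^\alpha)$, where $0\le i<N$ and
$|\alpha|<N$. Corollary~\ref{primary} says that
\[
\overline I=(IW+\a):W.
\]
Theorem~\ref{formula} gives the integral closure of any ideal of
positive height in a reduced equidimensional affine algebra as an
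intersection of $d$ such colon ideals. The same Wronskians normalize
every such algebra in a single step, see Theorem~\ref{onestep}.

As for the indices, we prove in Theorem~\ref{upper} that
\[
s(I)\le \max\{1,\overline e_1(I)\}^{\,3\cdot2^{d-3}}
\]
in every analytically unramified Cohen--Macaulay local ring of
dimension $d\ge3$. In a regular local ring this yields
$s(I)\le e_0(I)^{e_0(I)}$ whenever $I\subset\m^2$. Growth of this kind
does occur. By Corollary~\ref{lower} there is a constant $c>0$ such
that each of the inequalities
\[
s_0(I)\ge e_0(I)^{2^{cd}}\qquad\text{and}\qquad s_0(I)\ge 2^{\,e_0(I)^c}
\]
holds for ideals of arbitrarily large multiplicity in regular local
rings, the first one in every large dimension $d$. Thus the number of
steps counted in \cite{PUV} is essentially linear in the multiplicity,
whereas the degrees of the generators obey no polynomial bound. By
contrast, the ideals in our formula for $\overline I$ have generators
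of polynomial degree (Remark~\ref{remarks}(b)).

\smallskip

Direct methods were known in special situations. There is a test for
integral closedness of generic complete intersections \cite{CHV}, and a
colon formula for a class of equigenerated ideals
\cite[Section 4]{PUVV}. In positive characteristic one can use the
Frobenius map \cite{LP,SS}, see Remark~\ref{remarks}(c). Our use of
Wronskians is modeled on Yasuda's theorem that the higher Nash blowups
of a curve in characteristic zero are eventually normal \cite{Y}. The
passage to curves extends an idea of Itoh \cite{I2}, see also
\cite{HU}. Degree bounds for normalizations of graded algebras appear
in \cite{UV}, and Trung and Zhu \cite{TZ} have recently obtained doubly
exponential upper bounds for graded domains and for homogeneous ideals.
Our upper bound, which needs neither a grading nor a ground field,
combines Mumford's regularity argument \cite{M} with theorems of Itoh.
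The lower bound feeds the ideals of Mayr and Meyer \cite{MM,BS} into
equations borrowed from the Rees--like algebras of McCullough and Peeva
\cite{MP}. We do not determine the best constants in the exponents, and
we make no claim about the practical speed of the formula.

\bigskip

\section{Wronskians and normalization in one step}

In this section and the next, $k$ is a field of characteristic zero. We
write $\lambda(-)$ for length and $\overline A$ for the normalization
of a reduced ring $A$. For a prime $\q$ of height one we set
$\delta(A_\q)=\lambda(\overline A_\q/A_\q)$. The degree $\deg A$ of an
affine algebra $A=k[x_1,\ldots,x_m]$ is the degree of the projective
closure of $\Spec A$.

Given a $k$--derivation $\partial$ of $A$ and an integer $N\ge1$, let
$W_N(\partial)$ be the ideal generated by the {\it Wronskians}
\[
\Wr(f_1,\ldots,f_N)=\det\bigl(\partial^{\,i-1}f_j\bigr)_{1\le i,j\le N},
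\qquad f_j\in A.
\]
This is the ideal of $N\times N$ minors of the finite matrix
$(\partial^ix^\alpha)$, where $0\le i<N$ and $|\alpha|<N$. Indeed, the
operators $\partial^i$ have order less than $N$. Hence by Taylor's
formula every column $(\partial^if)_i$ is an $A$--linear combination of
the columns of that matrix.

The blowup of $W_N(\partial)$ on a curve is one of the higher Nash
blowups studied in \cite{Y}. We need to know that the ideal itself is a
module over the normalization, and from which $N$ on.

\begin{Lemma}\label{curve}
Let $F$ be a field of characteristic zero and $S$ a reduced
equidimensional affine $F$--algebra of dimension one. Let $\partial$ be
an $F$--derivation of $S$ whose image lies in no minimal prime, and
write $W=W_N(\partial)$. Then $W$ lies in no minimal prime. If $\q$ is
a maximal ideal with $N>\delta(S_\q)$, then $W_\q$ is a principal ideal
of $\overline S_\q$.
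\end{Lemma}

\demo Wronskians are $F$--multilinear. Algebraic extensions of $F$
commute with normalization and preserve the numbers $\delta$. So we may
assume that $F$ is algebraically closed.

Let $v$ be the valuation at a maximal ideal of $\overline S$, with
uniformizer $t$, and expand the elements of $S$ in $F[[t]]$. There
$\partial$ acts as $\varepsilon\,d/dt$ with $\varepsilon\ne0$, and the
Wronskians for $\partial$ and for $d/dt$ differ by the factor
$\varepsilon^{\binom N2}$. If $v(f_1),\ldots,v(f_N)$ are finite and
distinct, the leading coefficient of the Wronskian is a nonzero
multiple of the Vandermonde determinant of these integers. Therefore
\begin{equation}\label{value}
v(\Wr(f_1,\ldots,f_N))=v(f_1)+\cdots+v(f_N)+c_v,
\end{equation}
where $c_v$ does not depend on the $f_j$. After an invertible
$F$--linear transformation, any $N$ elements of $S$ either have
distinct finite values or include one that expands to zero. Writing
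$\gamma_1<\gamma_2<\cdots$ for the finite values of $v$ on $S$, we
conclude that
\[
v(W)=\gamma_1+\cdots+\gamma_N+c_v<\infty.
\]
This proves the first assertion.

Now let $v_1,\ldots,v_r$ be the valuations lying over $\q$, let
$\cc=S:\overline S$ be the conductor, and fix $v=v_i$. Elements of $S$
with distinct values below $v(\cc)$ are linearly independent in
$S_\q/\cc_\q$. On the other hand
$\lambda(S_\q/\cc_\q)\le\delta(S_\q)<N$, see \cite[Section 12.2]{HS}.
Hence $\gamma_N\ge v(\cc)$.

Since $\cc\subset S$ is an ideal of $\overline S$, the Chinese
remainder theorem provides, for each $j\ge0$, an element $f\in S$ with
$v(f)=\gamma_N+j$ and with $v_l(f)$ as large as we wish for all
$l\ne i$. Choose $f_1,\ldots,f_{N-1}\in S$ with values
$\gamma_1,\ldots,\gamma_{N-1}$ and set
\[
w_{ij}=\Wr(f_1,\ldots,f_{N-1},f)\in W.
\]
By (\ref{value}) we have $v_i(w_{ij})=v_i(W)+j$. As $w_{ij}$ is a fixed
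linear differential expression in $f$, we can arrange that
$v_l(w_{ij})\ge v_l(\cc W)$ for $l\ne i$. The elements $w_{ij}$ then
span the $F$--vector space $W\overline S_\q/\cc W\overline S_\q$. Since
$\cc W\overline S=\cc W\subset W$, it follows that
$W_\q=W\overline S_\q$. Finally, $\overline S_\q$ is a principal ideal
ring. \QED

\medskip

Let $A=k[x_1,\ldots,x_m]$ be reduced and equidimensional of dimension
$n\ge1$, and let $z_1,\ldots,z_{n-1}$ be general linear forms in the
$x_i$. The $k$--derivations of $A$ that annihilate the $z_i$ form a
module of rank one, which is the kernel of a Jacobian matrix. We call
such a derivation {\it general} if its image lies in no minimal prime.

\begin{Proposition}\label{codimone}
Let $\partial$ be a general derivation of $A$, write $W=W_N(\partial)$,
and let $\q$ be a prime of height one. If $N>\delta(A_\q)$, then
$W_\q=w\overline A_\q$ for a non zerodivisor $w$. Moreover
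$\delta(A_\q)\le\binom{\deg A}{2}$.
\end{Proposition}

\demo The $z_i$ are algebraically independent modulo each minimal
prime, and modulo each of the finitely many primes $\q$ of height one
for which $A_\q$ is not normal. Set $F=k(z_1,\ldots,z_{n-1})$ and
$S=A\otimes_{k[z]}F$. Lemma~\ref{curve} applies to $S$, and the
Wronskian ideal of $S$ is $WS$ because $\partial$ is $F$--linear. In
particular $W$ contains a non zerodivisor, which settles the case where
$A_\q$ is normal. Otherwise $A_\q$ is the localization of $S$ at a
maximal ideal, and the lemma gives the first assertion.

Over the algebraic closure of $F$, the ring $S$ defines a reduced curve
of degree at most $\deg A$. A general projection maps it finitely and
birationally onto a plane curve, and this can only increase the
colength in the normalization. For a reduced plane curve of degree $e$
that colength is at most $\binom e2$ by the genus formula. \QED

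\begin{Theorem}\label{onestep}
Let $A$ be a reduced equidimensional affine $k$--algebra of positive
dimension with canonical module $\omega_A$. Let $W=W_N(\partial)$,
where $\partial$ is a general derivation and $N>\binom{\deg A}2$. Then
\[
\overline A={\rm End}_A\bigl({\rm Hom}_A(W,\omega_A)\bigr).
\]
\end{Theorem}

\demo The module $H={\rm Hom}_A(W,\omega_A)$ is torsionfree of rank one
and satisfies $S_2$. Hence it is the intersection of its localizations
at the primes $\q$ of height one. By Proposition~\ref{codimone} each
$H_\q$ is an $\overline A_\q$--module, so
$\overline A\subset{\rm End}_A(H)$. The reverse inclusion holds because
${\rm End}_A(H)$ is a finite birational extension of $A$. \QED

\bigskip

\section{A formula for the integral closure}

Let $R$ be a reduced equidimensional affine $k$--algebra of dimension
$d\ge1$ and $I$ an ideal of positive height. These assumptions are
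harmless, since integral dependence can be tested modulo the minimal
primes. Let $a_1,\ldots,a_{d-1}$ be general $k$--linear combinations of
a set of generators of $I$. For $1\le h\le d$ we set
\[
K_h=(a_1,\ldots,a_{h-1}):I^\infty,\qquad R_h=R/K_h.
\]

The blowup enters the proofs, though not the formula. Let
$\pi\colon X\to\Spec R$ be the normalized blowup of $I$, and write
$L=I\OO_X=\OO_X(-E)$. This invertible sheaf is ample and globally
generated, and $f\in R$ lies in $\overline I$ exactly when it is a
section of $L$. Let $X_h\subset X$ be the zero scheme of the sections
$a_1,\ldots,a_{h-1}$ of $L$. Bertini's theorems for linear systems
without base points \cite[Section 3.4]{FOV} give the following facts.
\begin{itemize}
\item[(i)] The scheme $X_h$ is empty or normal of pure dimension
$d-h+1$. It has no component inside $E$, and $X_{h+1}$ contains no
component of $E\cap X_h$.
\item[(ii)] The ring $R_h$ is zero or reduced and equidimensional of
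dimension $d-h+1$. No component of $\Spec R_h$ lies in $V(I)$ or in the
nonnormal locus of $R$, so $X_h\to\Spec R_h$ is birational.
\end{itemize}

We first show that integral dependence on $I$ is detected in
codimension one on the rings $R_h$. For parameter ideals and generic
elements this is contained in \cite[Theorem 1]{I2}.

\begin{Proposition}\label{detect}
An element $f\in R$ lies in $\overline I$ if and only if
$f\in I\,\overline{(R_h)_\q}$ for every $h$ and every prime $\q$ of
$R_h$ of height one.
\end{Proposition}

\demo The condition is necessary because all ideals of
$\overline{(R_h)_\q}$ are integrally closed. Assuming that it holds, we
prove by decreasing induction on $h$ that $f$ is a section of $L$ on
$X_h$. The case $h=1$ is our assertion.

Suppose that this fails for $X_h$. For each component $Y$ of
$E\cap X_h$ let $v_Y$ be the corresponding valuation of $X_h$. Then
\[
\mu=\min_Y\ \frac{v_Y(f)}{v_Y(I)}<1.
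\]
Fix a component $Y$ attaining the minimum. If $\dim\pi(Y)=\dim Y$, the
center of $v_Y$ on $R_h$ is a prime $\q$ of height one, and $v_Y$ is
nonnegative on $\overline{(R_h)_\q}$. Our assumption then gives
$\mu\ge1$, which is absurd. Hence the generic fiber of $Y\to\pi(Y)$ has
positive dimension. In particular $h<d$, and by induction $f$ is a
section of $L$ on $X_{h+1}$.

Write $\mu=p/q$ with integers $0\le p<q$. Since $X_h$ is normal, $f^q$
is a section of $L^p$ on $X_h$, and its restriction $\sigma$ to $Y$ is
nonzero. Near a point of $Y$ let $\xi$ be a generator of $L$, so that
$\alpha=a_h/\xi$ is an equation of $X_{h+1}$ in $X_h$. By the induction
hypothesis we can write
\[
f=\alpha g+\xi g'
\]
with $g$ and $g'$ regular. For every component $Y'$ of $E\cap X_h$
through the point we have $v_{Y'}(\alpha)=0$ by (i), and therefore
$v_{Y'}(g)\ge\mu\,v_{Y'}(\xi)$. Thus $g^q/\xi^p$ is regular. As
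$\mu<1$, the binomial theorem shows that
\[
f^q/\xi^p=\alpha^q\,(g^q/\xi^p)\qquad\text{on } Y.
\]
Consequently $\sigma/a_h^q$ is a nonzero global section of $L^{p-q}$ on
$Y$. But a negative power of an ample invertible sheaf has no nonzero
section on an integral projective scheme of positive dimension. Applied
to the generic fiber of $Y\to\pi(Y)$, this gives a contradiction. \QED

\medskip

For an ideal $M$ of height at least $h$ we write $M^{[h]}$ for the
intersection of its primary components of height $h$, which is $R$ if
there are none. No primary decomposition is needed to find it. In a
polynomial ring one has $M^{[h]}=C:(C:M)$ for any complete intersection
$C\subset M$ of height $h$, and in general one applies this to
preimages, see \cite{EHV}.

\begin{Theorem}\label{formula}
Let $R$ be a reduced equidimensional affine algebra of dimension
$d\ge1$ over a field of characteristic zero. Let $I$ be an ideal of
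positive height generated by polynomials of degree at most $D$, where
$D\ge1$, and let
\[
N>\binom{D^{d-1}\deg R}{2}.
\]
For $1\le h\le d$ let $W_h\subset R$ be the preimage of
$W_N(\partial_h)$, where $\partial_h$ is a general derivation of $R_h$,
and set $W_h=R$ if $R_h=0$. Then
\[
\overline I=\bigcap_{h=1}^d\ \Bigl((IW_h+K_h)^{[h]}:W_h\Bigr).
\]
It suffices to take $N>\delta((R_h)_\q)$ for all $h$ and all primes
$\q$ of $R_h$ of height one that contain $IR_h$.
\end{Theorem}

\demo B\'ezout's inequality gives $\deg R_h\le D^{h-1}\deg R$. By
Proposition~\ref{codimone}, the first condition on $N$ therefore
implies the second, which we now assume.

Fix $h$ with $A=R_h\ne0$ and write $W=W_N(\partial_h)$. Both $IA$ and
$W$ contain non zerodivisors, so $IW_h+K_h$ has height at least $h$. An
element $f$ belongs to the $h$--th colon ideal exactly when
$fW_\q\subset IW_\q$ for every prime $\q$ of $A$ of height one. We
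claim that
\[
fW_\q\subset IW_\q\quad\Longleftrightarrow\quad f\in I\overline A_\q.
\]
If $\q$ does not contain $IA$, both sides are true. Otherwise
$W_\q=w\overline A_\q$ by Proposition~\ref{codimone}, and we cancel the
non zerodivisor $w$. The theorem now follows from
Proposition~\ref{detect}. \QED

\medskip

If $R=k[x_1,\ldots,x_d]$, one can take for $\partial_hf$ the Jacobian
determinant of $a_1,\ldots,a_{h-1}$, of $d-h$ general linear forms, and
of $f$. As usual, the general choices can be made deterministic by
using indeterminates as coefficients. For zero--dimensional ideals only
one term survives, and the size of the Wronskians is governed by the
invariant studied in \cite{PUV}.

\begin{Corollary}\label{primary}
Let $R=k[x_1,\ldots,x_d]$ with $d\ge2$, let $\m=(x_1,\ldots,x_d)$, and
let $I$ be an $\m$--primary ideal. Set $\a=(a_1,\ldots,a_{d-1})$ and
\[
\partial f=\det\frac{\partial(a_1,\ldots,a_{d-1},f)}{\partial(x_1,\ldots,x_d)}.
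\]
If $N>\overline e_1(I)$, in particular if $N>\frac{d-1}2e_0(I)$, then
\[
\overline I=\bigl(I\,W_N(\partial)+\a\bigr):W_N(\partial).
\]
\end{Corollary}

\demo Here $K_h=(a_1,\ldots,a_{h-1})$ is a complete intersection, and
$\Spec R_h$ is smooth away from $\m$. For $h<d$ the ideal $IR_h$ has
height at least two, so the $h$--th term in Theorem~\ref{formula} is
$R$. The operator $\partial$ annihilates the $a_i$, and its
coefficients are the maximal minors of their Jacobian matrix. Hence it
induces a general derivation of the curve $S=R_d$, on which the
operation $(-)^{[d]}$ has no effect. In view of (\ref{puv}) it remains
to check that $\lambda(\overline S/S)=\overline e_1(I)$.

The rings $R_h$ are normal for $h<d$, and $I^n\overline S\subset S$ for
$n\gg0$. Thus $H^0(X_h,L^n)\subset R_h$ for $n\gg0$ and all $h$. By
Serre vanishing the sequences
\[
0\to H^0(X_h,L^{n-1})\xrightarrow{\ a_h\ }H^0(X_h,L^n)\to
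H^0(X_{h+1},L^n)\to0
\]
are exact for $n\gg0$. Hence the colength of $H^0(X_{h+1},L^n)$ is the
first difference of the colength of $H^0(X_h,L^n)$. Starting from
\[
\lambda(R/\overline{I^n})=e_0(I)\binom{n+d-1}{d}
-\overline e_1(I)\binom{n+d-2}{d-1}+\cdots
\]
we arrive at $\lambda(S/I^n\overline S)=e_0(I)n-\overline e_1(I)$. This
length also equals
$n\lambda(\overline S/I\overline S)-\lambda(\overline S/S)$, and we
compare constant terms. \QED

\begin{Remark}\label{remarks}
(a) Let $I=(x^3,y^2)$ and $a_1=y^2-x^3$. Then $\overline e_1(I)=1$ and
$W_2(\partial)=(x^2,y)$. On the cusp $x=t^2$, $y=t^3$ one has
$W_2(\partial)=t^3k[t]$ and $IW_2(\partial)=t^9k[t]$. The formula
returns the preimage of $t^6k[t]$, which is $(x^3,x^2y,y^2)$.

(b) In Corollary~\ref{primary} write $e=e_0(I)$. As $\m^e\subset I$,
the ideal $I$ is generated in degrees at most $e$, and we may take
$N\le de$. The entries of the Wronskian matrix have degree at most
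$Nde$, so $W_N(\partial)$ is generated in degrees at most $d^3e^3$. If
$I\subset\m^2$, then moreover $d\le\log_2e$.

(c) Lemma~\ref{curve} fails in characteristic $p$, where Wronskians of
size larger than $p$ vanish on a curve. There the valuation argument of
\cite{SS} gives a substitute. Let $R$ be an analytically unramified
local domain of characteristic $p$, let $b=b(I)$, and let $q$ be a
power of $p$ exceeding $b\,v(I)$ for all Rees valuations $v$ of $I$.
Then $\overline I$ is the preimage of $I^{q-b}$ under $f\mapsto f^q$.
Indeed $\overline{I^q}\subset I^{q-b}$, while $f^q\in I^{q-b}$ forces
$v(f)>v(I)-1$.
\end{Remark}

\bigskip

\section{Bounds on the indices of normalization}

From now on the characteristic is arbitrary. Let $(R,\m)$ be an
analytically unramified Cohen--Macaulay local ring of dimension $d\ge2$
with infinite residue field. Let $I$ be an $\m$--primary ideal and $J$
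a minimal reduction. We write
\[
X={\rm Proj}\,\overline{R[Jt]},\qquad L=J\OO_X=\OO_X(-E),
\]
and $h^i$ for the length of $H^i$. The open set $X\setminus E$ is the
punctured spectrum of $R$. As $R$ has depth at least two,
$H^0(X,L^n)=\overline{I^n}$ for all $n$, where $I^n=R$ for $n\le0$. We
use two theorems of Itoh.

\begin{itemize}
\item[(A)] The restriction map
$H^1(X,\OO_X)\to H^1(X\setminus E,\OO_X)=H^2_\m(R)$ is injective. This
is the degree zero part of \cite[Theorem 2]{I1}, see also
\cite[1.2]{HU} and \cite[Section 2]{KM}.
\item[(B)] After a purely transcendental extension of the residue field
let $a$ be a generic element of $J$. Then $R'=R/(a)$ is analytically
unramified and $\overline{I^n}R'=\overline{I^nR'}$ for $n\gg0$, see
\cite[Theorem 1]{I2} and \cite[proof of 3.2]{PUV}.
\end{itemize}

In (B) one also has $\overline{I^n}:a=\overline{I^{n-1}}$, because $a$
and $I$ have the same value under every Rees valuation. Hence
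$\overline e_1(IR')=\overline e_1(I)$, and the zero scheme of the
section $a$ of $L$ is the scheme $X'$ attached to $R'$ and $IR'$.

\begin{Theorem}\label{upper}
Let $(R,\m)$ be an analytically unramified Cohen--Macaulay local ring
of dimension $d\ge2$, let $I$ be an $\m$--primary ideal, and set
$\epsilon=\max\{1,\overline e_1(I)\}$. Then for every reduction $J$ of
$I$,
\[
\overline{I^{n+1}}=J\,\overline{I^n}\qquad\text{whenever}\qquad
n\ge\begin{cases}\epsilon&\text{if } d=2,\\
\epsilon^{\,3\cdot2^{d-3}}&\text{if } d\ge3.\end{cases}
\]
In particular these numbers bound $s(I)$ and $s_0(I)$.
\end{Theorem}

\demo We may assume that the residue field is infinite and that $J$ is
a minimal reduction. Let $\rho\ge1$ be the least integer such that
$H^i(X,L^n)=0$ for all $i\ge1$ and $n\ge\rho-i$, and set
\[
\tau=\sum_{n\ge1}h^1(X,L^n).
\]
The Koszul complex of the generators of $J$, regarded as sections of
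$L$, is exact. It shows that
\begin{equation}\label{koszul}
H^0(X,L^{n+1})=J\,H^0(X,L^n)\qquad\text{for } n\ge\rho.
\end{equation}
Thus it suffices to bound $\rho$. We prove the asserted bound together
with the inequality
\begin{equation}\label{both}
\rho+\tau\le\epsilon^{\,3\cdot2^{d-2}}
\end{equation}
by induction on $d$.

Let $d=2$, and consider the exact sequences
\begin{equation}\label{exc}
0\to L^{n+1}\to L^n\to\OO_E(n)\to0.
\end{equation}
The map $H^0(X,\OO_X)\to H^0(X,L^{-1})$ is bijective, and
$H^1(X,\OO_X)\to H^1(X,L^{-1})$ is injective by (A). Therefore
$H^0(\OO_E(-1))=0$. Since
$\chi(\OO_E(n))=e_0(I)(n+1)-\overline e_1(I)$, we obtain
$h^1(\OO_E(-1))=\overline e_1(I)$.

Write $J=(a,a')$ with $a$ general. The section $a$ cuts out a finite
Cartier divisor $Z$ on $E$, and $a'$ generates $L$ on $Z$. We have
exact sequences
\[
H^0(\OO_E(n))\to H^0(\OO_Z(n))\to H^1(\OO_E(n-1))\to H^1(\OO_E(n))\to0.
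\]
If the first map is onto for some $n$, multiplication by $a'$ shows
that it is onto for all larger $n$. Hence $h^1(\OO_E(n))$ decreases
strictly until it vanishes, and
\[
h^1(\OO_E(n))\le\max\{0,\epsilon-n-1\}\qquad\text{for } n\ge-1.
\]
By (\ref{exc}) we have $h^1(X,L^n)\le\sum_{j\ge n}h^1(\OO_E(j))$. It
follows that $\rho\le\epsilon$ and $\tau\le\binom\epsilon3$, which
gives (\ref{both}).

Now let $d\ge3$. Choose $a$ as in (B), let $\rho'$ and $\tau'$ be the
invariants of $X'$, and consider
\begin{equation}\label{section}
0\to L^{n-1}\xrightarrow{\ a\ }L^n\to L^n|_{X'}\to0.
\end{equation}
For $i\ge2$ and $n\ge\rho'-i$ the map
$H^i(X,L^n)\to H^i(X,L^{n+1})$ is injective, so these modules vanish.
By (A) we have $H^1(X,\OO_X)=0$, and then (\ref{section}) gives
\begin{equation}\label{hone}
h^1(X,L^n)\le\tau'\qquad\text{for } n\ge0.
\end{equation}
For $n\ge\rho'$ the map $H^1(X,L^{n-1})\to H^1(X,L^n)$ is onto. It is
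bijective exactly when $H^0(X,L^n)\to H^0(X',L^n)$ is onto. By
(\ref{koszul}) for $X'$, the latter condition persists for all larger
$n$, and so it forces $H^1(X,L^{n-1})=0$. Thus from $n=\rho'-1$ on,
$h^1(X,L^n)$ decreases strictly until it vanishes. Together with
(\ref{hone}) this yields
\[
\rho\le\rho'+\tau'\qquad\text{and}\qquad\tau\le(\rho'+\tau')\,\tau'.
\]
Hence $\rho+\tau\le(\rho'+\tau')^2$. Both assertions now follow from
(\ref{both}) in dimension $d-1$. \QED

\medskip

By (\ref{puv}) the two indices are therefore bounded in terms of $d$,
the multiplicity and the Brian\c{c}on--Skoda number. In regular rings
the last invariant can be eliminated, and essentially so can the first.

\begin{Corollary}\label{regular}
Let $(R,\m)$ be a regular local ring of dimension $d\ge3$ and $I$ an
$\m$--primary ideal of multiplicity $e$. Then
\[
s(I),\ s_0(I)\ \le\ \Bigl(\frac{(d-1)\,e}{2}\Bigr)^{3\cdot2^{d-3}}.
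\]
If $I\subset\m^2$, both indices are at most $e^e$.
\end{Corollary}

\demo Combine Theorem~\ref{upper} with (\ref{puv}). If $I\subset\m^2$,
then $2^d\le e$, so the base is at most $e^2$ and the exponent at most
$e/2$. \QED

\bigskip

\section{Ideals with large generation index}

To show that Corollary~\ref{regular} has the right shape, we embed an
arbitrary syzygy module into the normalization of a zero--dimensional
ideal of small multiplicity.

Let $k$ be any field and let $g_1,\ldots,g_m\in k[x_1,\ldots,x_n]$ be
nonzero forms of the same degree $\ell\ge1$, where $m\geq2$. By the
degree of a homogeneous syzygy of the $g_i$ we mean the degree of its
entries. Let $\nu$ be the largest degree of a minimal generator of the
syzygy module. Consider the polynomial ring
\[
R=k[x_0,\ldots,x_n,\ y_1,\ldots,y_m,\ z,\ u]
\]
with homogeneous maximal ideal $\m$, and the elements
\[
q_{il}=y_iy_l-z\,g_ig_l,\qquad 1\le i,l\le m.
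\]
These are among the equations of the Rees--like algebra of \cite{MP}.

\begin{Theorem}\label{embed}
Let $\kappa=2\ell+6$ and
\[
I=\m^\kappa+(u^2q_{il}\mid 1\le i,l\le m).
\]
Then $I\subset\m^4$, $\ e_0(I)\le\kappa^{\dim R}$, and
$s_0(IR_\m)\ge\nu/\kappa$.
\end{Theorem}

\demo Only the last assertion needs proof. As $I$ is $\m$--primary, we
may compute $s_0$ in $R$. We grade $R$ by ${\mathbb Z}^3$, setting
\[
\deg x_i=(1,0,0),\quad\deg y_i=(\ell,1,0),\quad
\deg z=(0,2,0),\quad\deg u=(0,0,1).
\]
The ideal $I$ is homogeneous, hence so are all $\overline{I^j}$. For a
vector $c\in k[x]^m$ we write $c\cdot y=\sum c_iy_i$ and
$c\cdot g=\sum c_ig_i$.

Let $j$ be the least integer with $\kappa j-\kappa/2\ge\nu$. It
suffices to show that $s_0(I)\ge j$, and we may assume $j\ge2$. Take a
minimal syzygy of degree $\nu$ and multiply it by a power of $x_0$ to
obtain a syzygy $a$ of degree $\kappa j-\kappa/2$. Since $a\cdot g=0$,
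\begin{equation}\label{square}
\bigl(u\,(a\cdot y)\bigr)^2=\sum_{i,l}a_ia_l\,u^2q_{il}.
\end{equation}
The products $a_ia_l$ lie in $\m^{\kappa(2j-1)}\subset I^{2j-1}$.
Therefore $u\,(a\cdot y)\in\overline{I^j}$.

Suppose that $s_0(I)<j$. Then $u\,(a\cdot y)$ is a sum of nonzero
products of homogeneous elements of $\overline{I^{j-i}}$ and
$\overline{I^i}$, with $0<i<j$. By the grading each product has one of
the forms
\[
(bu)\,(c\cdot y)\qquad\text{or}\qquad b\,\bigl(u\,(c\cdot y)\bigr),
\]
where $b\in k[x]$ and $c\in k[x]^m$ are homogeneous and
\[
\deg b+\deg c=\kappa j-\kappa/2.
\]
We label the factors so that the first lies in $\overline{I^{j-i}}$ and
the second in $\overline{I^i}$.

Setting $u=0$, or setting $y=z=0$, maps $I$ onto the $\kappa$--th power
of the homogeneous maximal ideal of a polynomial ring. All powers of
such a maximal ideal are integrally closed. For a product of the first
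form this gives $\deg b\ge\kappa(j-i)-1$ and $\deg c\ge\kappa i-1$,
which is impossible as $\kappa/2>2$.

For a product of the second form it gives $\deg b\ge\kappa(j-i)$, and
hence $\deg c\le\kappa i-\kappa/2$. Consider the $k[x]$--algebra map
\[
R\to k[x,\theta],\qquad y_l\mapsto\theta g_l,\quad z\mapsto\theta^2,
\quad u\mapsto\theta.
\]
It annihilates the $q_{il}$, so it sends $\overline{I^i}$ into
$(x,\theta)^{\kappa i}$. The image of $u\,(c\cdot y)$ is
$\theta^2\,(c\cdot g)$, a form of degree at most
$\kappa i-\kappa/2+\ell+2=\kappa i-1$. Thus $c\cdot g=0$.

We have shown that $a$ is a combination of syzygies of degree at most
$\kappa(j-1)-\kappa/2<\nu$. Setting $x_0=1$ contradicts the minimality
of the syzygy we started from. \QED

\begin{Corollary}\label{lower}
There is a constant $c>0$ such that the following hold over every field
$k$, for $\m$--primary ideals $I\subset\m^2$ of
$k[x_1,\ldots,x_d]_\m$ and all sufficiently large $d$.
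\begin{itemize}
\item[(a)] There are ideals of arbitrarily large multiplicity with
\[
s(I)\ge s_0(I)\ge e_0(I)^{2^{cd}}.
\]
\item[(b)] There is an ideal with
\[
s(I)\ge s_0(I)\ge2^{\,e_0(I)^c}.
\]
\end{itemize}
In particular, no polynomial in $d$ and $e_0(I)$ bounds either index in
all regular local rings.
\end{Corollary}

\demo We use the homogeneous version of the Mayr--Meyer ideals
\cite{MM} due to Bayer and Stillman \cite[2.6]{BS}. For all $r\ge1$ and
$D\ge3$ there is an ideal generated by $O(r)$ forms of degree at most
$D+2$ in $O(r)$ variables whose first syzygy module has a minimal
generator of total degree at least $D^{2^{r-1}}$. The implied constants
are absolute.

Multiply the generators by powers of a new variable so that they all
have degree $\ell=D+2$. Setting that variable equal to $1$ turns
generators of the new syzygy module into generators of the old one.
Hence $\nu\ge D^{2^{r-1}}-D-2$. Adding unused variables, we may assume
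that the ring of Theorem~\ref{embed} has any prescribed large dimension
$d$, with $r\ge c_1d$ for an absolute constant $c_1>0$. Since
$\kappa=2D+10\le D^3$, for $r\ge4$ the theorem gives
\[
e_0(I)\le D^{3d}\qquad\text{and}\qquad s_0(I)\ge D^{2^{r-2}}.
\]
Also $s(I)\ge s_0(I)$, because $s_0(I)\ge2$.

For (a) we let $D$ grow, noting that $e_0(I)\ge\kappa$ since
$I\subset(x)^\kappa+(y,z,u)$. For (b) we take $D=3$. The last assertion
follows from (b) and the inequality $e_0(I)\ge2^d$. \QED

\begin{Remark}
Once $I$ is allowed to have positive dimension, $\overline I$ itself
can be very large. Let $I=(u^2)+(q_{il})$, in the notation of
Theorem~\ref{embed}. Equation (\ref{square}) and the substitution
$y_l\mapsto\theta g_l$, $z\mapsto\theta^2$ show that
$u\,(c\cdot y)\in\overline I$ if and only if $c\cdot g=0$. Setting
$y=z=0$ or $u=z=0$ shows that $\overline I$ vanishes in the degrees
$(*,0,0)$, $(*,0,1)$ and $(*,1,0)$. Hence every generating set of
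$\overline I$ contains a polynomial of degree at least $\nu$. The same
is then true after homogenizing the generators of $I$. Thus the doubly
exponential dependence on the number of variables in the bound for the
regularity of $\overline I$ in \cite[Corollary 1.2]{TZ} cannot be
avoided.
\end{Remark}

\bigskip

\end{document}
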